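\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\E}{{\cal E}}

\title{Spectrum Doubling of Heavy Vector Bosons from Higgs and Precision Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We consider extensions of the standard model by any number of heavy vector triplets, with custodial symmetry, left-right parity and elementary fermions. For every renormalizable scalar sector without isospin-two states, we bound the tree-level splitting of each vector from its axial partner. The bounds involve only the electroweak scale $v$, the $hWW$ coupling $a$, the $S$ parameter, the lightest heavy mass $m$ and the largest gauge coupling $g_*$. They also control the tower as a whole. We prove that $\prod_n(m_{V_n}/m_{A_n})^4\geq 1-g_*^2S/8\pi$, so that a small $S$ implies parity doubling, and that $\sum_n(m_{A_n}-m_{V_n})^2\leq g_*^2v^2(1-a^2)/24$, up to an explicit factor that tends to one at large $m$. A model with six heavy vectors saturates each bound, and the allowed range for the splitting of the lightest pair is determined exactly.

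At the benchmark $m=1.8$ TeV, $g_*=4.2$, where the four-site model of Appelquist, Bai, Ingoldby and Piai has a splitting of about $10\%$, present data allow at most $1.6\%$, at every level of every theory in the class. If a single link connects the left and right sectors, the splitting summed over the tower is at most $1.0\%$ for any masses and couplings. The additional splitting due to the electroweak gauging is bounded separately.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{Sec:intro}

The combined Run 2 searches of ATLAS and CMS show no evidence for heavy spin-one resonances~\cite{ATLAS,CMS}. CMS excludes a vector triplet below $5.5$ TeV in a weakly coupled benchmark and below $4.8$ TeV in a strongly coupled one. Meanwhile the coupling of the Higgs boson to $W$ pairs has been measured to a few percent, and the $S$ parameter~\cite{PT} remains compatible with zero~\cite{PDG}. Such measurements are normally used to limit the overall scale of new vectors. Here we show that they also fix the pattern of the spectrum. In a large class of weakly coupled theories each vector triplet must have an axial partner of nearly equal mass, and we find the largest splitting that is possible.

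Our starting point is the effective field theory (EFT) of Appelquist, Bai, Ingoldby and Piai~\cite{ABIP}, which has six heavy vectors, custodial symmetry and a left-right parity. Those authors found numerically that, for a mass scale of $1.8$ TeV, the data then available restricted the new gauge coupling to $2.0\lesssim g_V\lesssim4.2$, and that in this range the six masses agree to roughly $10\%$. We keep their symmetries and fermion assignments. We let the number of vectors, their couplings, the pattern of scalar fields and the potential be arbitrary.

Parity-doubled spectra have a long history. They have been proposed as a way of reducing $S$~\cite{DBESS,AS,ARS}, imposed in models of LHC resonances~\cite{CVM,LP}, and investigated on the lattice~\cite{LSD}. In that work doubling is the cause and a small $S$ the effect. The closest result in the opposite direction is due to Pich, Rosell and Sanz-Cillero~\cite{PRS13,PRS25}, who obtain $a=m_V^2/m_A^2$ and infer from the Higgs data that the two states are nearly degenerate. Their derivation keeps one vector and one axial multiplet, requires form factors that vanish at high energy, and imposes both Weinberg sum rules on the lightest two-particle cuts. The inequalities proved below hold at tree level and need none of these conditions. They apply to every level of an arbitrary tower, and they cannot be improved. To our knowledge they are new.

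Sections~\ref{Sec:EFT}--\ref{Sec:mixing} contain the derivation. In Section~\ref{Sec:EFT} we define the class of theories and its mass matrices. In Section~\ref{Sec:SM} we show that $v$, $S$ and $a$ each constrain the same zero-momentum profile of the gauge fields. In Section~\ref{Sec:split} we convert these constraints into bounds on the spectrum and construct the model that saturates them. The electroweak gauging is included in Section~\ref{Sec:mixing}. We insert the measured values in Section~\ref{Sec:pheno}, and discuss the scope of the results in Section~\ref{Sec:discussion}.

\section{The Effective Field Theory}
\label{Sec:EFT}

With the electroweak couplings $g$ and $g'$ turned off, the bosonic sector is a renormalizable theory with a compact gauge group $H$ and a global symmetry $SU(2)_L\times SU(2)_R$ that commutes with $H$. We assume the following.
\begin{itemize}
\item[(i)] The vacuum gives mass to all the gauge bosons of $H$. It preserves a custodial $SU(2)$, which is the diagonal subgroup of $SU(2)_L\times SU(2)_R$ accompanied by a global $H$ transformation.
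\item[(ii)] The heavy vectors are custodial triplets, and no scalar has custodial isospin two.
\item[(iii)] A parity that exchanges $SU(2)_L$ and $SU(2)_R$, and commutes with the custodial symmetry, leaves the Lagrangian and the vacuum invariant.
\item[(iv)] The standard-model fermions are neutral under $H$.
\end{itemize}
The subgroup $SU(2)_L\times U(1)_Y$ is gauged as in Ref.~\cite{ABIP}, with $Y=T_R^3+\frac12(B-L)$.

We show in Appendix~\ref{Sec:moose} that any such theory is a moose. The group $H$ is locally a product of $SU(2)$ factors with couplings $g_i$. We call these the interior sites, and add two boundary sites $L$ and $R$ for the global groups. Apart from singlets, the only scalars with vacuum expectation values are real bidoublets $\Phi_e$, each linking two sites. The graph is arbitrary, and may contain loops, repeated links and links from $L$ to $R$. Absorbing the couplings into the gauge fields,
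\begin{equation}
{\cal L}_b=-\sum_i\frac{1}{2g_i^2}\Tr F_{i\,\mu\nu}F_i^{\mu\nu}+\frac14\sum_e\Tr|D\Phi_e|^2-V+\cdots\,,
\qquad \Phi_e=(f_e+h_e)\,U_e\,,
\label{Eq:Lag}
\end{equation}
where $U_e\in SU(2)$ equals the identity in the vacuum. The dots stand for the remaining scalars. The Higgs boson $h$ is a custodial singlet, and we denote by $n_e$ its overlap with $h_e$, so that $\sum_en_e^2\leq1$. A nonlinear link is included as the case $n_e=0$.

For functions on the sites we define
\begin{equation}
\E(\phi,\chi)=\frac14\sum_ef_e^2\,\Delta_e\phi\,\Delta_e\chi\,,\qquad
\E(\phi)=\E(\phi,\phi)\,,\qquad
\|\phi\|^2=\sum_{i\ {\rm interior}}\frac{\phi_i^2}{g_i^2}\,,
\end{equation}
where $\Delta_e\phi=\phi_i-\phi_j$ for a link joining $i$ and $j$. The vector mass term is $\frac12\E(A^a_\mu,A^{a\,\mu})$. At $g=g'=0$ the squared masses are therefore the eigenvalues of $\E$ relative to $\|\cdot\|^2$, on functions that vanish at $L$ and $R$. If $m$ is the lightest mass, then
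\begin{equation}
\E(\psi)\geq m^2\|\psi\|^2\qquad{\rm whenever}\qquad\psi_L=\psi_R=0\,.
\label{Eq:gap}
\end{equation}

Parity maps each site $i$ to a mirror site $\bar\imath$, with $\bar L=R$. It preserves the $g_i$ and the total link strengths $k_{ij}=\frac14\sum_{e=(ij)}f_e^2$. The even eigenfunctions are the vectors, with masses $m_{V_1}\leq m_{V_2}\leq\cdots$, and the odd ones are the axial vectors, with masses $m_{A_1}\leq m_{A_2}\leq\cdots$. If $\psi$ is odd then $|\psi|$ is even and $\E(|\psi|)\leq\E(\psi)$. Hence $m=m_{V_1}\leq m_{A_1}$.

Parity does not by itself produce doubling. A site may be its own mirror image, in which case there are more vectors than axial vectors, and paired states may be split by any amount.

We denote by $g_*$ the largest of the $g_i$, counting a self-mirror site as $\sqrt2\,g_i$. Such a site is equivalent to two sites of coupling $\sqrt2\,g_i$ joined by an infinitely stiff link. With this convention, for every interior site $i$,
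\begin{equation}
\sum_{j\in\{i,\bar\imath\}}\frac1{g_j^2}\geq\frac{2}{g_*^2}\,.
\label{Eq:gstar}
\end{equation}

The model of Ref.~\cite{ABIP} is the chain $L$--$L'$--$R'$--$R$, with $g_{L'}=g_{R'}=g_V$. Its links $\Phi_L$, $\Phi$, $\Phi_R$ have expectation values $F$, $f$, $F$, and $h$ is the radial mode of $\Phi$.

\section{Bounds from Standard Model Observables}
\label{Sec:SM}

At low momentum the heavy fields follow the boundary fields $W$ and $B$ according to $A_i=x_iW+y_iB$. Here $x$ minimizes $\E$ subject to $x_L=1$ and $x_R=0$, and $y=1-x$. Profiles of this kind are a standard tool for linear mooses and five-dimensional models~\cite{BPR,CDD,Georgi,HS}. At an interior site $x$ is a weighted average of its values at the neighbors, so $0\leq x\leq1$. We also use
\begin{equation}
z=x-y\,,\qquad w=xy=\tfrac14(1-z^2)\,.
\end{equation}
Parity gives $x_{\bar\imath}=y_i$, so that $z$ is odd and $w$ is even.

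The two-derivative low-energy Lagrangian defines $v$ and $a$ through
\begin{equation}
{\cal L}=\frac{v^2}{8}\left(1+2a\frac hv+\cdots\right)(W_\mu^a-B^a_\mu)^2\,.
\end{equation}
Since $\E$ is stationary at $x$, the response of $x$ to $h$ can be ignored at first order, and
\begin{equation}
v^2=4\,\E(x)\,,\qquad a=\sum_en_ea_e\,,\qquad a_e=\frac{f_e}{v}(\Delta_ex)^2\,.
\label{Eq:va}
\end{equation}
By assumption (iv), $v\simeq246$ GeV is the Fermi scale. Substituting the profile into the kinetic terms gives the low-energy $SU(2)_L$ coupling $\bar g$ and the $W^3B$ mixing:
\begin{equation}
\frac1{\bar g^2}=\frac1{g^2}+\|x\|^2\,,\qquad
S\equiv\frac{16\pi}{\bar g^2}\hat S=4\pi\sum_{i\ {\rm interior}}\frac{1-z_i^2}{g_i^2}\,.
\label{Eq:S}
\end{equation}
For the chain of Ref.~\cite{ABIP} one has $z_{L'}=F^2/(F^2+2f^2)$. Eqs.~(\ref{Eq:va}) and~(\ref{Eq:S}) then reproduce the exact expressions for $v$ and $\hat S$ given there, as well as $a=(v/f)^3$.

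Any function can be written as $\phi=\phi_Lx+\phi_Ry+\psi$, where $\psi$ vanishes on the boundary and hence $\E(x,\psi)=0$. It follows that
\begin{equation}
\E(x,\phi)=\frac{v^2}{4}(\phi_L-\phi_R)\,.
\label{Eq:Green}
\end{equation}
To apply this to the Higgs coupling, set $\xi=x-\frac12$, so that $w=\frac14-\xi^2$. On each link,
\begin{equation}
(\Delta w)^2=(\xi_i+\xi_j)^2(\Delta\xi)^2=\frac43\,\Delta\xi\,\Delta(\xi^3)-\frac13(\Delta\xi)^4\,.
\end{equation}
We sum over links and use Eq.~(\ref{Eq:Green}) with $\phi=\xi^3$. Since $a^2\leq\sum_ea_e^2$, we find
\begin{equation}
\E(w)=\frac{v^2}{12}\Big(1-\sum_ea_e^2\Big)\leq\frac{v^2}{12}(1-a^2)\,.
\label{Eq:sumrule}
\end{equation}
This is the familiar unitarity sum rule for longitudinal $WW$ scattering~\cite{CGMPT,Sketch}, written on the graph.

Each of the three observables now prevents $z$ from coming close to zero. Define
\begin{equation}
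\epsilon_v=\frac{g_*^2v^2}{2m^2}\,,\qquad
\epsilon_a=\frac{g_*v}{m}\sqrt{\frac{2(1-a^2)}{3}}\,,\qquad
\epsilon_S=\frac{g_*^2S}{8\pi}\,,
\label{Eq:eps}
\end{equation}
and fix an interior site $i$. Keeping only the sites $i$ and $\bar\imath$ in Eq.~(\ref{Eq:S}), and using Eq.~(\ref{Eq:gstar}), gives $1-z_i^2\leq\epsilon_S$. The function $w$ vanishes on the boundary, so Eqs.~(\ref{Eq:gap}) and~(\ref{Eq:sumrule}) give
\begin{equation}
\frac{v^2}{12}(1-a^2)\geq m^2\,\frac{2}{g_*^2}\,\frac{(1-z_i^2)^2}{16}\,,
\end{equation}
which is $1-z_i^2\leq\epsilon_a$.

For the third bound let $t=\frac12(1-|z_i|)$ and $\psi=\min(x,y,t)$. This function vanishes on the boundary and equals $t$ at $i$ and $\bar\imath$. Let $G(x)$ be the length of the part of $[0,x]$ that lies in $[0,t]\cup[1-t,1]$. On every link $|\Delta\psi|\leq|\Delta G|\leq|\Delta x|$, and $\Delta G\,\Delta x\geq0$. Therefore
\begin{equation}
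\frac{2m^2t^2}{g_*^2}\leq\E(\psi)\leq\E\big(x,G(x)\big)=\frac{v^2t}{2}\,,
\end{equation}
which is $1-|z_i|\leq\epsilon_v$.

We conclude that at every interior site
\begin{equation}
|z_i|\geq\zeta\equiv\max(\zeta_v,\zeta_a,\zeta_S)\,,\qquad
\zeta_v=1-\epsilon_v\,,\quad\zeta_a=\sqrt{1-\epsilon_a}\,,\quad\zeta_S=\sqrt{1-\epsilon_S}\,.
\label{Eq:zeta}
\end{equation}
Here each $\zeta_X$ is set to zero if the corresponding $\epsilon_X$ exceeds one.

\section{Mass Splittings of Heavy Vectors}
\label{Sec:split}

Suppose that $\zeta>0$. A self-mirror site would have $z_i=0$, so there is none. The interior sites then divide into $N$ sites with $z_i>0$ and their $N$ mirror images, and there are equal numbers of vector and axial triplets.

In this section, indices run over the sites with $z_i>0$, and $x$, $y$, $z$, $w$ denote the corresponding column vectors. The mass matrices in the two channels are
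\begin{equation}
{\cal M}_V^2=\gamma\,(K-C)\,\gamma\,,\qquad{\cal M}_A^2=\gamma\,(K+C)\,\gamma\,,
\end{equation}
where
\begin{equation}
\gamma={\rm diag}(g_i)\,,\qquad K_{ij}=\delta_{ij}\sum_{l\ {\rm all}}k_{il}-k_{ij}\,,\qquad C_{ij}=k_{i\bar\jmath}\,.
\end{equation}
Both $K$ and $C$ are symmetric. The entries of $C$ are non-negative, although its eigenvalues may have either sign. The matrix $K$ is positive definite with non-positive off-diagonal entries, so $K^{-1}$ has non-negative entries~\cite{Varga}.

\subsection{Individual Levels}

Since $y_{\bar\jmath}=x_j$, the condition that $y$ be stationary at site $i$ reads
\begin{equation}
(Ky)_i=(Cx)_i+k_{iR}\geq(Cx)_i\geq0\,.
\label{Eq:key}
\end{equation}
This relation connects the profile to the spectrum. It implies $(K^{-1}Cx)_i\leq y_i$. The non-negative matrix $P_{ij}=x_i^{-1}(K^{-1}C)_{ij}\,x_j$ therefore has row sums
\begin{equation}
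\sum_jP_{ij}\leq\nu_i\equiv\frac{y_i}{x_i}=\frac{1-z_i}{1+z_i}\leq\nu\equiv\frac{1-\zeta}{1+\zeta}\,.
\label{Eq:rows}
\end{equation}
Now $P$ is similar to the symmetric matrix $Q=K^{-1/2}CK^{-1/2}$. The eigenvalues $\lambda_n$ of $Q$ thus obey $|\lambda_n|\leq\nu$, and $-\nu K\leq C\leq\nu K$ as quadratic forms. Equivalently, $\zeta{\cal M}_A^2\leq{\cal M}_V^2\leq\zeta^{-1}{\cal M}_A^2$. The min-max principle gives our first result:
\begin{equation}
\boxed{\ \zeta\leq\frac{m_{V_n}^2}{m_{A_n}^2}\leq\frac1\zeta\qquad{\rm for\ every\ }n\,.\ }
\label{Eq:levels}
\end{equation}

\subsection{Sums over the Tower}

Each observable in fact limits a sum over all levels, with no dependence on $N$. We will show that
\begin{align}
\sum_n\left|m_{A_n}^2-m_{V_n}^2\right|&\leq m^2\left(\zeta_v^{-1}-1\right)&&{\rm if}\ \epsilon_v<1\,,\label{Eq:sumv}\\
\sum_n\left|\ln\frac{m_{A_n}}{m_{V_n}}\right|&\leq\ln\zeta_S^{-1/2}&&{\rm if}\ \epsilon_S<1\,,\label{Eq:sumS}\\
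\sum_n\left(m_{A_n}-m_{V_n}\right)^2&\leq m^2\left(\zeta_a^{-1/2}-1\right)^2&&{\rm if}\ \epsilon_a<1\,.\label{Eq:suma}
\end{align}
The general matrix inequalities that we need are stated in Appendix~\ref{Sec:matrix}.

\paragraph{The electroweak scale.}
In Eq.~(\ref{Eq:Green}) take $\phi=1$ at $L$ and at the sites with $z>0$, and $\phi=0$ elsewhere. Every link between the two sets contributes positively. Keeping only those that join interior sites,
\begin{equation}
\frac{v^2}{4}\geq\sum_{ij}C_{ij}(x_i-y_j)=\sum_{ij}C_{ij}\,\frac{z_i+z_j}{2}\geq\zeta_v\sum_{ij}C_{ij}\,.
\end{equation}
By Mirsky's inequality, the left side of Eq.~(\ref{Eq:sumv}) is at most the trace norm of $2\gamma C\gamma$. This in turn is at most $2g_*^2\sum_{ij}C_{ij}\leq g_*^2v^2/(2\zeta_v)$, which equals the right side of Eq.~(\ref{Eq:sumv}).

\paragraph{The $S$ parameter.}
Let $K_\pm=K^{1/2}(1\pm|Q|)K^{1/2}$, where $|Q|=(Q^2)^{1/2}$. Both $K-C$ and $K+C$ lie between $K_-$ and $K_+$ as quadratic forms. Thus $m_{V_n}^2$ and $m_{A_n}^2$ both lie between the $n$-th eigenvalues of $\gamma K_-\gamma$ and $\gamma K_+\gamma$, and
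\begin{equation}
\sum_n\left|\ln\frac{m_{A_n}^2}{m_{V_n}^2}\right|\leq\ln\frac{\det K_+}{\det K_-}=\sum_n\ln\frac{1+|\lambda_n|}{1-|\lambda_n|}
\leq\sum_i\ln\frac{1+\nu_i}{1-\nu_i}=-\ln\prod_iz_i\,.
\label{Eq:logs}
\end{equation}
The second inequality follows from the row sums in Eq.~(\ref{Eq:rows}), by Eq.~(\ref{Eq:Weyl}). Finally, Eq.~(\ref{Eq:S}) gives
\begin{equation}
\prod_iz_i^2\geq1-\sum_i(1-z_i^2)\geq1-\epsilon_S\,,
\end{equation}
and Eq.~(\ref{Eq:sumS}) follows. In particular,
\begin{equation}
\prod_n\frac{m_{V_n}^4}{m_{A_n}^4}\geq1-\frac{g_*^2S}{8\pi}\,.
\label{Eq:converse}
\end{equation}
The mass scale of the resonances does not enter.

\paragraph{The Higgs coupling.}
Eq.~(\ref{Eq:rows}) holds with any lower bound on the $z_i$, and in this paragraph we write $\zeta$ for $\zeta_a$. The masses $m_{V_n}$ and $m_{A_n}$ are the singular values of $(1-Q)^{1/2}K^{1/2}\gamma$ and $(1+Q)^{1/2}K^{1/2}\gamma$. For $|\lambda|\leq\nu$,
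\begin{equation}
\left(\sqrt{1+\lambda}-\sqrt{1-\lambda}\right)^2\leq\frac{4\lambda^2}{\left(\sqrt{1+\nu}+\sqrt{1-\nu}\right)^2}=\frac{2(1+\zeta)}{(1+\sqrt\zeta)^2}\,\lambda^2\,.
\end{equation}
Mirsky's inequality in the Frobenius norm, together with $K^{1/2}Q^2K^{1/2}=CK^{-1}C$, then gives
\begin{equation}
\sum_n(m_{A_n}-m_{V_n})^2\leq\frac{2(1+\zeta)}{(1+\sqrt\zeta)^2}\;g_*^2\;\Tr\,CK^{-1}C\,.
\label{Eq:step1}
\end{equation}

We next relate the trace to $\E(w)$. All the $x_i$ are at least $x_*=\frac12(1+\zeta)$, and the entries of $K^{-1}$ and $CK^{-1}C$ are non-negative. Using Eq.~(\ref{Eq:key}),
\begin{equation}
x_*^2\,\Tr\,CK^{-1}C\leq(Cx)^TK^{-1}(Cx)\leq y^TKy\,.
\label{Eq:step2}
\end{equation}
The entries of $Ky$ are non-negative and $w_i\geq x_*y_i$, so
\begin{equation}
x_*\,y^TKy\leq w^TKy\leq\left(w^TKw\right)^{1/2}\left(y^TKy\right)^{1/2}\,,
\qquad{\rm whence}\qquad x_*^2\,y^TKy\leq w^TKw\,.
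\label{Eq:step3}
\end{equation}
Because $w$ is even, $\E(w)=2w^T(K-C)w$. From $K-C\geq(1-\nu)K$ and Eq.~(\ref{Eq:sumrule}),
\begin{equation}
w^TKw\leq\frac{\E(w)}{2(1-\nu)}\leq\frac{1+\zeta}{48\,\zeta}\,v^2(1-a^2)\,.
\label{Eq:step4}
\end{equation}
Combining Eqs.~(\ref{Eq:step1})--(\ref{Eq:step4}),
\begin{equation}
\sum_n(m_{A_n}-m_{V_n})^2\leq\frac{g_*^2v^2(1-a^2)}{24}\times\frac{16}{\zeta\,(1+\zeta)^2(1+\sqrt\zeta)^2}\,.
\label{Eq:absolute}
\end{equation}
By definition of $\zeta_a$ we have $\frac23g_*^2v^2(1-a^2)=m^2(1-\zeta^2)^2$, and so this is Eq.~(\ref{Eq:suma}). The last factor tends to one at large $m$. The Higgs coupling thus limits the splittings in absolute terms, however far up the tower they occur.

\subsection{Saturation of the Bounds}
\label{Sec:saturation}

Take the chain of Ref.~\cite{ABIP} with $g_V=g_*$ and retain all its radial modes. Add a link $\Phi_0$ from $L$ to $R$ with expectation value $f_0$, as Abe and Kitano did for the three-site model~\cite{AK}. With $r=z_{L'}=F^2/(F^2+2f^2)$,
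\begin{equation}
m^2=m_V^2=\frac{g_*^2F^2}{4}\,,\qquad\frac{m_V^2}{m_A^2}=r\,,\qquad
f_0^2=v^2\left(1-\frac{1-r}{\epsilon_v}\right)\,,\qquad S=\frac{8\pi}{g_*^2}(1-r^2)\,.
\label{Eq:model}
\end{equation}
At fixed $g_*$, $m$ and $v$, the model exists for every $r>0$ with $\zeta_v\leq r\leq1$.

We choose the potential so that $n_e\propto a_e$ and $\sum_en_e^2=1$. This is possible. With $X_e=\frac12\Tr\,\Phi_e\Phi_e^\dagger-f_e^2$, consider
\begin{equation}
V=\sum_{e,e'}\Lambda_{ee'}X_eX_{e'}+\lambda'\left(\Tr\,|f_0\Phi_L\Phi-f\Phi_0\Phi_R^\dagger|^2+\Tr\,|f_0\Phi\Phi_R-f\Phi_L^\dagger\Phi_0|^2\right)\,,
\end{equation}
omitting any link with $f_e=0$. For positive definite $\Lambda$ and $\lambda'>0$ the desired vacuum is a global minimum, and the second term gives mass to the uneaten scalar triplet. For small $\lambda'$, any positive definite, parity-symmetric mass matrix of the $h_e$ is obtained by a choice of $\Lambda$. We take one whose lightest eigenvector is the parity-even vector $a_e$, with mass $125$ GeV.

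Eq.~(\ref{Eq:sumrule}) is then an equality. So is Eq.~(\ref{Eq:gap}) for $\psi=w$, because there is only one even mode. Hence
\begin{equation}
1-a^2=\frac{3m^2}{2g_*^2v^2}(1-r^2)^2\,,
\end{equation}
and $\zeta_a=\zeta_S=r$. Eqs.~(\ref{Eq:levels}), (\ref{Eq:sumS}) and~(\ref{Eq:suma}) are saturated for all $r$. Eq.~(\ref{Eq:sumv}) is saturated at $f_0=0$, where the vector sector is that of Ref.~\cite{ABIP}.

This settles the allowed range. Fix $g_*$, $m$ and $v$, a lower limit on $a^2$ and an upper limit on $S$, and evaluate $\zeta$ with these limits. A theory of the class that respects the limits and has a given ratio $m_{V_1}/m_{A_1}>0$ exists if and only if
\begin{equation}
\boxed{\ \zeta\leq\frac{m_{V_1}^2}{m_{A_1}^2}\leq1\,.\ }
\label{Eq:range}
\end{equation}
No enlargement of the gauge group or scalar sector gives a larger splitting than is possible with six vectors. The dependence on $g_*$ is unavoidable, since $a\to1$ and $S\to0$ at fixed $r$ and $m$ when $g_*\to\infty$.

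\subsection{A Single Central Link}
\label{Sec:single}

The coupling does drop out in one important case. Suppose that the moose consists of two mirror halves, containing $L$ and $R$ respectively, joined only by one link of strength $f$ between an interior site $0$ and its image. The halves may be arbitrary graphs. Every symmetric linear moose with a central link is of this type.

Eq.~(\ref{Eq:Green}), applied to the function equal to one on the left half and zero on the right, gives $z_0=v^2/f^2$. The averaging property of $z$ then gives $z_i\geq z_0>0$ throughout the left half. If $u$ is the unit vector at site $0$, we have $C=\frac14f^2uu^T$, so that $m_{V_n}\leq m_{A_n}$ for all $n$. Eq.~(\ref{Eq:key}) becomes $(K-C)y=\frac14v^2u$, and hence $u^T(K-C)^{-1}u=4y_0/v^2$. The determinant of a rank-one perturbation is elementary:
\begin{equation}
\rho\equiv\prod_n\frac{m_{V_n}^2}{m_{A_n}^2}=\frac{\det(K-C)}{\det(K+C)}=\left(1+\frac{2y_0}{z_0}\right)^{-1}=z_0\,.
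\end{equation}
Products over the spectrum of a similar kind appear in the study of Higgsless mooses~\cite{CSHKT}. If $h$ is the radial mode of the central link, Eq.~(\ref{Eq:va}) gives $a=fz_0^2/v$, or
\begin{equation}
a=\prod_n\left(\frac{m_{V_n}}{m_{A_n}}\right)^3\,.
\label{Eq:product}
\end{equation}
The case $N=1$ follows from the formulae of Ref.~\cite{ABIP}.

For arbitrary scalar mixing, the Cauchy--Schwarz inequality gives $w^T(K-C)w\geq v^2w_0^2/(4y_0)$. Eq.~(\ref{Eq:sumrule}) then yields
\begin{equation}
1-a^2\geq6x_0^2y_0=\frac34(1+\rho)^2(1-\rho)\,,
\label{Eq:single}
\end{equation}
with equality in the model of Section~\ref{Sec:saturation} at $f_0=0$. The right side is at least $3/4$ for $\rho\leq1/3$ and decreases for larger $\rho$. For $a>1/2$ this is therefore a lower bound on $\rho$.

\section{Electroweak Mixing}
\label{Sec:mixing}

The couplings $g$ and $g'$ break parity explicitly and produce a further splitting. We now bound it for $\zeta>0$, assuming $g'\leq g$ but making no expansion in $g/g_i$.

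Let $\tilde m_1\leq\cdots\leq\tilde m_{2N}$ be the masses $m_{V_n}$ and $m_{A_n}$ merged into a single list. The squared masses of the neutral bosons are the eigenvalues of $\E$ relative to $\|\phi\|^2+\phi_L^2/g^2+\phi_R^2/g'^2$. We write these masses as $0$, $M_Z$, $M_1^0,\dots,M_{2N}^0$. The charged masses $M_W$, $M_1^\pm,\dots,M_{2N}^\pm$ follow on imposing $\phi_R=0$. Imposing $\phi_L=0$ as well gives the $\tilde m_j$. By interlacing, $\tilde m_j\leq M_j^\pm\leq M_j^0$.

For an upper bound consider the $(j+2)$-dimensional space of functions $\phi=\alpha+\beta z+\psi$, where $\psi$ is a combination of the $j$ lightest modes at $g=g'=0$. Define
\begin{equation}
\Sigma=\sum_{z_i>0}\frac1{g_i^2}\,,\qquad s^2=\frac{2(\alpha^2+\beta^2)}{g^2}\leq\frac{\phi_L^2}{g^2}+\frac{\phi_R^2}{g'^2}\,,
\end{equation}
the sum being over interior sites. Since $z$ is odd and $|z|\leq1$, we have $\|\alpha+\beta z\|^2\leq g^2\Sigma\,s^2$. The triangle and Cauchy--Schwarz inequalities give $\|\psi\|^2\leq(1+g^2\Sigma)(\|\phi\|^2+s^2)$. Also,
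\begin{equation}
\E(\phi)=\beta^2v^2+\E(\psi)\leq\tfrac12g^2v^2s^2+\tilde m_j^2\|\psi\|^2\,.
\end{equation}
The min-max principle then yields
\begin{equation}
\tilde m_j^2\leq(M_j^\pm)^2\leq(M_j^0)^2\leq(1+g^2\Sigma)\,\tilde m_j^2+\tfrac12g^2v^2\,.
\label{Eq:physical}
\end{equation}
Taking $j=1$ bounds $m$ from below in terms of the lightest physical mass.

Both $\tilde m_{2n-1}$ and $\tilde m_{2n}$ lie between $m_{V_n}$ and $m_{A_n}$. The physical states therefore fall into sets of six, with labels $j=2n-1$ and $2n$, and within every set
\begin{equation}
\frac{M_{\rm max}^2}{M_{\rm min}^2}\leq\frac{1+g^2\Sigma}{\zeta}+\frac{g^2v^2}{2m^2}\,.
\label{Eq:sextet}
\end{equation}
Since $\|x\|^2\leq\Sigma$, Eq.~(\ref{Eq:S}) gives $g^2\leq\bar g^2/(1-\bar g^2\Sigma)$ whenever $\bar g^2\Sigma<1$, with $\bar g\simeq0.65$. Unlike the results of Section~\ref{Sec:split}, Eq.~(\ref{Eq:sextet}) is not claimed to be optimal.

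\section{Phenomenology}
\label{Sec:pheno}

We use $\kappa_W=1.023\pm0.026$ and $S=-0.05\pm0.07$, the values of Ref.~\cite{PDG} adopted in Ref.~\cite{PRS25}. At two standard deviations we take
\begin{equation}
a\geq0.97\,,\qquad S\leq0.09\,.
\end{equation}
These limits are indicative. We identify $\kappa_W$ with the zero-momentum coupling $a$, and we ignore loop effects and the influence of the $W$ and $Y$ parameters~\cite{BPRS} on the electroweak fit. The right sides of Eqs.~(\ref{Eq:sumv})--(\ref{Eq:suma}) can only grow when $m$ or $a^2$ is lowered, or when $g_*$ or $S$ is raised, so experimental limits may be substituted directly.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$m$ (TeV) & $g_*$ & from $v$ & from $a\geq0.97$ & from $S\leq0.09$\\
\hline
$1.8$ & $2.0$ & $1.92\%$ & $1.40\%$ & $\mathbf{0.36\%}$\\
$1.8$ & $4.2$ & $9.42\%$ & $3.07\%$ & $\mathbf{1.64\%}$\\
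$3.0$ & $4.2$ & $3.10\%$ & $1.79\%$ & $\mathbf{1.64\%}$\\
$5.0$ & $4.2$ & $1.08\%$ & $\mathbf{1.05\%}$ & $1.64\%$\\
$5.0$ & $8.0$ & $4.11\%$ & $\mathbf{2.05\%}$ & $6.72\%$\\
$5.0$ & $4\pi$ & $11.2\%$ & $\mathbf{3.33\%}$ & $23.2\%$\\
\hline\hline
\end{tabular}
\end{center}
\caption{The upper bounds $\zeta_X^{-1/2}-1$ on the fractional vector--axial splitting at any level of the tower, for $g=g'=0$. The bold entry in each row is the exact maximum over the class. The column labeled $v$ is also the actual splitting in the model of Ref.~\cite{ABIP}. The lower masses are listed for comparison with that paper, and no limits from direct searches are imposed.}
\label{Tab:bounds}
\end{table}

Table~\ref{Tab:bounds} evaluates Eq.~(\ref{Eq:levels}). At $m=1.8$ TeV and $g_V=4.2$, the upper end of the window of Ref.~\cite{ABIP}, that model has a splitting of $9.4\%$. No theory in the class can now exceed $1.6\%$ at this point. With six vectors, $\Sigma=1/g_V^2$, and Eq.~(\ref{Eq:sextet}) limits the spread of the physical masses to $3.1\%$ for any scalar sector. At $g_V=2.0$ the corresponding limit is $6.3\%$, almost all of it due to the electroweak gauging.

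For heavier and more strongly coupled resonances the Higgs coupling is the best constraint. Eq.~(\ref{Eq:absolute}) becomes
\begin{equation}
\Big[\sum_n(m_{A_n}-m_{V_n})^2\Big]^{1/2}\lesssim12\,g_*\ {\rm GeV}
\end{equation}
at large $m$. The exact bound at $m=1.8$ TeV and $g_*=4.2$ is $55$ GeV. A triplet without a partner requires $\zeta=0$, and hence both $g_*\gtrsim16.7$ and $g_*\gtrsim m/(49\ {\rm GeV})$. Such couplings are far outside the perturbative range.

For a single central link, Eq.~(\ref{Eq:single}) gives
\begin{equation}
\prod_n\frac{m_{A_n}}{m_{V_n}}\lesssim1.010\,,
\end{equation}
whatever the number of vectors, their masses, their couplings and the scalar mixing. The relation of Refs.~\cite{PRS13,PRS25}, under its different assumptions, gives $1.015$ for one pair. In the model of Ref.~\cite{ABIP}, where $\rho=1-\epsilon_v$, our bound reads $g_V\lesssim0.20\,m/v$. This is $g_V\lesssim1.5$ at $m=1.8$ TeV, below the original window.

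\section{Discussion}
\label{Sec:discussion}

We have shown that the spectrum doubling found in the four-site model of Ref.~\cite{ABIP} is a consequence of the data in every theory satisfying assumptions (i)--(iv). The argument has two steps. The measured values of $v$, $a$ and $S$ keep the profile $z$ close to $\pm1$ at each site. The positivity of the link strengths then turns this local statement into bounds on all the eigenvalues. The results are Eq.~(\ref{Eq:levels}) for each level, Eqs.~(\ref{Eq:sumv})--(\ref{Eq:suma}) for the tower, and the exact range~(\ref{Eq:range}) for the lightest pair.

Eq.~(\ref{Eq:converse}) is a quantitative converse to the proposal that doubling reduces $S$~\cite{AS,ARS}. For the masses alone, the implication holds only in this direction. In a four-site moose with links $L$--$L'$ and $L$--$R'$ and their mirror images, but no link $L'$--$R'$, the two triplets are exactly degenerate. Yet $S=8\pi(1-z_{L'}^2)/g_V^2$ can take any value between $0$ and $8\pi/g_V^2$.

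All our statements are at tree level, and the entries of Table~\ref{Tab:bounds} at the largest couplings will receive sizable loop corrections. The bounds from $v$ and $S$ use only $k_{ij}\geq0$, and so remain valid for links in any representation $(j,j)$. The bound from $a$ uses the absence of isospin-two scalars, which can otherwise raise the Higgs coupling. We have not treated fermions charged under $H$, or heavy vectors in other custodial representations. Within these limits the results provide a test that does not depend on the choice of model: a heavy triplet with no partner in the range allowed by Eq.~(\ref{Eq:sextet}) would exclude every theory in the class with the given $g_*$ and $\Sigma$.

\appendix

\section{Reduction to a Moose}
\label{Sec:moose}

By assumption (ii) the Lie algebra of $H$ is $\mathbb{R}^3\otimes J$, where the custodial group rotates the first factor. There is only one invariant map from two triplets to a triplet, so
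\begin{equation}
[t_a\otimes p,\,t_b\otimes q]=\varepsilon_{abc}\,t_c\otimes(p\circ q)
\end{equation}
for some commutative product on $J$. The Jacobi identity for $t_1\otimes p$, $t_2\otimes q$ and $t_1\otimes p'$ shows that the product is associative. The gauge kinetic term defines a positive inner product on $J$, and its gauge invariance implies $(p\circ q,p')=(q,p\circ p')$. The operators of multiplication by elements of $J$ are thus symmetric and commute, and they have a common orthogonal eigenbasis $p_i$. For $i\neq j$ the product $p_i\circ p_j$ is proportional to both $p_i$ and $p_j$, and so vanishes.

The custodial group acts on the Lie algebra through elements of $H$. The center would therefore consist of singlets, and must be trivial. It follows that $p_i\circ p_i\neq0$, and we may normalize $p_i\circ p_i=p_i$. The $T_i^a=t_a\otimes p_i$ generate commuting $SU(2)$ factors with diagonal kinetic terms. The custodial generator is $T_L^a+\sum_iT_i^a+T_R^a$. Parity permutes the simple factors and commutes with custodial rotations, so it acts as $T_i^a\to T^a_{\bar\imath}$.

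Consider next a scalar multiplet with spins $j_i$ under the various factors, including $L$ and $R$. It contains every custodial isospin from some minimum up to $\sum_ij_i$, in unit steps. To have an expectation value it must contain isospin zero, and the absence of isospin two then requires $\sum_ij_i\leq1$. A triplet of one factor contains no singlet. The multiplet is therefore either trivial or a doublet of exactly two factors. A complex bidoublet is a pair of real ones, and we arrive at Eq.~(\ref{Eq:Lag}).

\section{Matrix Inequalities}
\label{Sec:matrix}

Mirsky's inequality~\cite{Mirsky} states the following. If two $N\times N$ matrices $X$ and $X'$ have ordered singular values $s_n$ and $s_n'$, then the norm of ${\rm diag}(s_n-s_n')$ is at most the norm of $X-X'$, in any unitarily invariant norm. We use the trace norm, which is bounded by the sum of the moduli of the entries, and the Frobenius norm.

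Let $P$ be a non-negative matrix with row sums at most $\nu_1\geq\nu_2\geq\cdots$, where $\nu_1<1$, and with eigenvalues $|\lambda_1|\geq|\lambda_2|\geq\cdots$. Schneider's inequality~\cite{Schneider} is
\begin{equation}
\prod_{n\leq p}|\lambda_n|\leq\prod_{i\leq p}\nu_i\,,\qquad p=1,\dots,N\,.
\label{Eq:Schneider}
\end{equation}
To see this, note that $\lambda_1\cdots\lambda_p$ is an eigenvalue of the matrix of $p\times p$ minors of $P$. Expanding the minors shows that each absolute row sum of that matrix is at most a product of $p$ distinct row sums of $P$.

By a lemma of Weyl~\cite{Weyl}, Eq.~(\ref{Eq:Schneider}) implies $\sum_n|\lambda_n|^q\leq\sum_i\nu_i^q$ for every $q>0$. The Taylor coefficients of $\ln[(1+t)/(1-t)]$ are non-negative, and therefore
\begin{equation}
\sum_n\ln\frac{1+|\lambda_n|}{1-|\lambda_n|}\leq\sum_i\ln\frac{1+\nu_i}{1-\nu_i}\,,
\label{Eq:Weyl}
\end{equation}
as used in Eq.~(\ref{Eq:logs}).

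\end{document}
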